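\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\dtv}{d_{\rm TV}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the CLT for dilute Curie--Weiss models]
{A short proof of the Central Limit Theorem for the magnetization of Ising
models on Erd\H{o}s--R\'enyi random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the quenched Central Limit Theorem of
Kabluchko, L\"owe and Schubert for the magnetization of the Ising model on the
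directed Erd\H{o}s--R\'enyi graph $G(N,p)$. It covers all $0<\beta<1$ and all
$p=p(N)$ with $Np\to\infty$. The proof also shows that the expected total
variation distance between the law of the magnetization and its counterpart in
a Curie--Weiss model is $O((Np)^{-1/2})$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Description of the model}
This note is concerned with the dilute Curie--Weiss model of Bovier and Gayrard
\cite{BG}, a ferromagnet whose spins interact along the edges of a directed
Erd\H{o}s--R\'enyi graph with loops. Let $p\in(0,1]$, and let
$(\eps_{i,j})_{i,j=1}^N$ be independent Bernoulli variables with mean $p$, the
indicators of the edges. The symbols $\P$, $\E$ and $\V$ denote probability,
expectation and variance with respect to these variables. The Hamiltonian and
the Gibbs measure at inverse temperature $\beta>0$ are
\[
H(\sigma)=-\frac1{2Np}\sum_{i,j=1}^N\eps_{i,j}\sigma_i\sigma_j,
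\qquad
\mu_\beta(\sigma)=\frac{\eee^{-\beta H(\sigma)}}{Z_N(\beta)},
\qquad \sigma\in\{-1,+1\}^N,
\]
where the partition function $Z_N(\beta)$ makes the total mass equal to $1$.
We study the total magnetization
\[
S(\sigma):=\sigma_1+\dots+\sigma_N .
\]

The case $p=1$ is the Curie--Weiss model, in which $S/\sqrt N$ is
asymptotically normal with variance $1/(1-\beta)$ for $\beta<1$; see \cite{EN}.
Kabluchko, L\"owe and Schubert proved that this remains true on a typical
realization of the graph, first for $p^3N^2\to\infty$
\cite[Theorem~1.1]{KLS19} and then for $Np\to\infty$ \cite[Theorem~1.1]{KLS20}.
Both proofs determine the asymptotics of two moments of a partition function
weighted by a test function. They use power series expansions, split
configurations and pairs of configurations into typical and atypical ones, and
control the atypical ones by local limit estimates in dimensions one and three.
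Deb and Mukherjee \cite{DM} treat general approximately regular graphs by
Stein's method. At high temperature, their result covers regular graphs of
degree much larger than $(N\log N)^{1/3}$. Further general theorems rest on
Stein's method combined with Chevet-type inequalities \cite{LDM}, or on
martingale embeddings \cite{FXZ}. For graphs of bounded average degree we refer
to \cite{GGHP} and \cite{PS}.

Our proof needs none of these tools. We subtract from all couplings a constant,
chosen so that the \emph{hyperbolic tangents} of the remainders are centered.
Up to a factor that does not depend on $\sigma$, the Boltzmann weight is then
exactly a Curie--Weiss weight times a positive random variable of mean one.
This has two consequences. No asymptotics of moments have to be computed,
because an upper bound on the second moment suffices, and $1+x\le\eee^x$
supplies it. Moreover, atypical magnetizations need no analysis, because a
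positive variable of mean one is always within $L^1$-distance $2$ of the
constant $1$.

Several ingredients are borrowed. The closest earlier argument is that of
\cite{KLS20}, which removes a hyperbolic cosine for each edge, but does not
shift the couplings. Products $\prod(1+\sigma_i\sigma_j\tanh J_{i,j})$ with
symmetric couplings, and their second moments, are classical for spin glasses
\cite{ALR}. Products of this form also occur as likelihood ratios of stochastic
block models \cite{MNS}. Second moments at fixed magnetization are standard on
sparse graphs; see \cite{PS}. The \emph{annealed} model is known to be a
Curie--Weiss model at an effective temperature \cite{KLS19,ADS,Ei}, which
differs from the one used below. Finally, Gaussian linearization of a square
(the Hubbard--Stratonovich transformation) and symmetrization by swapping
coordinates are textbook devices. What this note adds is the centering, and its
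combination with an $L^1$-estimate at each value of the magnetization.

\subsection{Main results}
Let $L_N$ be the law of $S/\sqrt N$ under $\mu_\beta$. It depends on the graph
and is therefore a random probability measure on $\R$. We write
$\mathfrak N_{0,s}$ for the centered normal law with variance $s$, and $d_L$
for the L\'evy metric, which metrizes weak convergence. We prove the main
theorem of \cite{KLS19} in the stronger form obtained in \cite{KLS20}.

\begin{theorem}\label{theo:clt}
Fix $\beta\in(0,1)$. If $p=p(N)$ satisfies $Np\to\infty$, and in particular if
$p^3N^2\to\infty$, then
\[
\lim_{N\to\infty}\P\bigl[d_L(L_N,\mathfrak N_{0,1/(1-\beta)})>\eps\bigr]=0
\qquad\text{for all }\eps>0.
\]
\end{theorem}

This will follow from a comparison at fixed $N$. For $b>0$, let $K_{N,b}$ be
the law of $S/\sqrt N$ under the Curie--Weiss measure, which gives $\sigma$ a
probability proportional to $\exp(bS(\sigma)^2/(2N))$. Put
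$\gamma:=\beta/(2Np)$. The continuous function
$x\mapsto\E\tanh(\gamma\eps_{1,1}-x)$ is strictly decreasing, positive at $0$
and non-positive at $\gamma$. Hence there is a unique $a\in(0,\gamma]$ with
\begin{equation}\label{eq:a}
\E\tanh(\gamma\eps_{1,1}-a)=0 .
\end{equation}
We define the effective inverse temperature by $b_N:=2Na$, and write
$\dtv(\mu,\nu):=\sup_A|\mu(A)-\nu(A)|$ for the total variation distance.

\begin{theorem}\label{theo:tv}
For all $N\in\N$, $p\in(0,1]$ and $\beta>0$,
\[
\E\,\dtv(L_N,K_{N,b_N})
\le\frac{3\beta}{\sqrt{Np}}\int_\R\sqrt{1+x^2}\,K_{N,b_N}(\dd x).
\]
\end{theorem}

Section~2 contains two deterministic facts: $b_N\to\beta$, and the Central
Limit Theorem for the Curie--Weiss model. In Section~3 we factorize the
Boltzmann weight and estimate its random part. The two theorems are deduced in
Section~4.

\section{Technical preparation}

Throughout, $\xi$ is a standard normal variable and $\E_\xi$ is the
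corresponding expectation. We use the inequality $\cosh x\le\eee^{x^2/2}$ and
the Gaussian integral
\begin{equation}\label{eq:gauss}
\E_\xi\,\eee^{s\xi+c\xi^2/2}
=\frac1{\sqrt{1-c}}\exp\left(\frac{s^2}{2(1-c)}\right),
\qquad s\in\R,\quad c<1 .
\end{equation}

\begin{lemma}\label{lem:b}
If $\beta>0$ is fixed and $Np\to\infty$, then $b_N\to\beta$.
\end{lemma}

\begin{proof}
Let $\kappa:=(\tanh\gamma)/\gamma\le1$. By concavity,
$\kappa x\le\tanh x\le x$ on $[0,\gamma]$. Equation \eqref{eq:a} reads
$p\tanh(\gamma-a)=(1-p)\tanh a$, so
\[
\kappa p(\gamma-a)\le(1-p)a
\qquad\text{and}\qquad
\kappa(1-p)a\le p(\gamma-a).
\]
These inequalities give $\kappa p\gamma\le a$ and $\kappa a\le p\gamma$. Thus
$b_N/\beta=a/(p\gamma)$ lies in $[\kappa,1/\kappa]$, and $\kappa\to1$ because
$\gamma\to0$.
\end{proof}

The next lemma is classical, cf.\ \cite{EN}. We include the usual proof, since
we need a temperature that depends on $N$.

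\begin{lemma}\label{lem:cw}
If $b_N\to\beta\in(0,1)$, then
\begin{equation}\label{eq:mgf}
\lim_{N\to\infty}\int_\R\eee^{tx}\,K_{N,b_N}(\dd x)
=\exp\left(\frac{t^2}{2(1-\beta)}\right)
\qquad\text{for all }t\in\R.
\end{equation}
In particular, $K_{N,b_N}$ converges weakly to $\mathfrak N_{0,1/(1-\beta)}$.
\end{lemma}

\begin{proof}
The integral equals $M_N(t)/M_N(0)$, where
\[
M_N(t):=2^{-N}\sum_{\sigma}
\exp\left(\frac{b_NS(\sigma)^2}{2N}+\frac{tS(\sigma)}{\sqrt N}\right)
=\E_\xi\cosh^N\left(\frac{\sqrt{b_N}\,\xi+t}{\sqrt N}\right).
\]
Here we applied \eqref{eq:gauss} with $c=0$ and summed over the spins. The last
integrand converges pointwise to $\exp((\sqrt\beta\,\xi+t)^2/2)$. For fixed
$b\in(\beta,1)$ and large $N$, it is bounded by the integrable variable
$\exp((\sqrt b\,|\xi|+|t|)^2/2)$. Dominated convergence and \eqref{eq:gauss}
yield $M_N(t)\to(1-\beta)^{-1/2}\exp(t^2/(2(1-\beta)))$, which proves
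\eqref{eq:mgf}. The last assertion holds because pointwise convergence of
moment generating functions on $\R$ to that of a normal law implies weak
convergence to this law \cite{Cu}.
\end{proof}

\section{Expectation and variance}

In this section $N$, $p$ and $\beta$ are arbitrary, and
$\delta:=\beta^2/(Np)$. Define
\[
\eta_{i,j}:=\tanh(\gamma\eps_{i,j}-a),
\qquad
R(\sigma):=\prod_{i,j=1}^N(1+\eta_{i,j}\sigma_i\sigma_j)>0 .
\]
We have
$-\beta H(\sigma)=aS(\sigma)^2+\sum_{i,j}(\gamma\eps_{i,j}-a)\sigma_i\sigma_j$,
and $\eee^{xs}=(1+s\tanh x)\cosh x$ for $s=\pm1$. Therefore
\begin{equation}\label{eq:factor}
\eee^{-\beta H(\sigma)}
=D\,\exp\left(\frac{b_NS(\sigma)^2}{2N}\right)R(\sigma),
\qquad
D:=\prod_{i,j=1}^N\cosh(\gamma\eps_{i,j}-a).
\end{equation}
The factor $D$ does not depend on $\sigma$ and cancels in the Gibbs measure, so
only $R$ has to be examined. For two configurations we write
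$S(\sigma\tau):=\sum_i\sigma_i\tau_i$.

\begin{lemma}\label{lem:R}
For all $\sigma,\tau\in\{-1,+1\}^N$,
\[
\E R(\sigma)=1
\qquad\text{and}\qquad
\E[R(\sigma)R(\tau)]\le\exp\left(\frac{\delta\,S(\sigma\tau)^2}{4N}\right).
\]
\end{lemma}

\begin{proof}
The $\eta_{i,j}$ are independent, and they are centered by \eqref{eq:a}. This
gives the first claim. Each of them takes two values at distance at most
$\gamma$, with probabilities $p$ and $1-p$. Hence
$v:=\E\eta_{i,j}^2=\V\eta_{i,j}\le p\gamma^2=\delta/(4N)$. Also $v<1$, so all
factors in the next product are positive, and $1+x\le\eee^x$ gives
\[
\E[R(\sigma)R(\tau)]
=\prod_{i,j=1}^N(1+v\,\sigma_i\tau_i\,\sigma_j\tau_j)
\le\eee^{vS(\sigma\tau)^2}.\qedhere
\]
\end{proof}

For $k\in\{-N,-N+2,\dots,N\}$ let $\Omega_k:=\{\sigma: S(\sigma)=k\}$, and let
\[
Y_k:=\frac1{\#\Omega_k}\sum_{\sigma\in\Omega_k}R(\sigma).
\]
The following lemma is our main estimate.

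\begin{lemma}\label{lem:Y}
For every such $k$ we have $\E|Y_k-1|\le3\sqrt{\delta(1+k^2/N)}$.
\end{lemma}

\begin{proof}
Put $u:=\delta(1+k^2/N)$. Since $Y_k>0$ and $\E Y_k=1$, we always have
$\E|Y_k-1|\le2$, which settles the case $u>1/2$. From now on let $u\le1/2$, so
that also $\delta\le1/2$.

\vspace*{2mm}
\noindent
\textit{Step 1: The overlap.}
Fix $\sigma\in\Omega_k$, and let $\E_\tau$ denote the uniform average over
$\tau\in\Omega_k$. Choose $n=(N-|k|)/2$ disjoint pairs of sites $(i_l,j_l)$
with $\sigma_{i_l}=1$ and $\sigma_{j_l}=-1$. Then
\[
S(\sigma\tau)=U+\sum_{l=1}^n(\tau_{i_l}-\tau_{j_l}),
\]
where $U=U(\tau)$ is the sum of $\sigma_i\tau_i$ over the $|k|$ unpaired sites.
In particular, $U^2\le k^2$. Swapping $\tau_{i_l}$ and $\tau_{j_l}$ is a
bijection of $\Omega_k$ which reverses the sign of the $l$-th summand and
changes neither $U$ nor the other summands. Averaging over all $2^n$
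combinations of swaps, we obtain for every $\lambda\in\R$
\begin{equation}\label{eq:swap}
\E_\tau\,\eee^{\lambda S(\sigma\tau)}
=\E_\tau\Bigl[\eee^{\lambda U}
\prod_{l=1}^n\cosh\bigl(\lambda(\tau_{i_l}-\tau_{j_l})\bigr)\Bigr]
\le\E_\tau\,\eee^{\lambda U+N\lambda^2},
\end{equation}
because each of the $n\le N/2$ hyperbolic cosines is at most
$\eee^{2\lambda^2}$.

\vspace*{2mm}
\noindent
\textit{Step 2: The variance.}
Take $\lambda=\xi\sqrt{\delta/(2N)}$ in \eqref{eq:swap} and apply $\E_\xi$.
Evaluating both sides by \eqref{eq:gauss}, we get
\[
\E_\tau\exp\left(\frac{\delta\,S(\sigma\tau)^2}{4N}\right)
\le\frac1{\sqrt{1-\delta}}\,
\E_\tau\exp\left(\frac{\delta\,U^2}{4N(1-\delta)}\right)
\le\eee^{\delta}\,\eee^{\delta k^2/N}=\eee^u ,
\]
where the second inequality uses $\delta\le1/2$ and $U^2\le k^2$. Now average
over $\sigma\in\Omega_k$. Lemma~\ref{lem:R} shows that
$\E Y_k^2\le\eee^u\le1+2u$, and hence
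$\E|Y_k-1|\le\sqrt{\V Y_k}\le\sqrt{2u}$.
\end{proof}

\section{Proofs of Theorems \ref{theo:clt} and \ref{theo:tv}}

It remains to pass from Boltzmann weights to probabilities.

\begin{proof}[Proof of Theorem \ref{theo:tv}]
Let $\pi_k:=K_{N,b_N}(\{k/\sqrt N\})$. Summing \eqref{eq:factor} over
$\Omega_k$ and normalizing, we find
\[
L_N(\{k/\sqrt N\})=\frac{\pi_kY_k}{Y},
\qquad\text{where } Y:=\sum_k\pi_kY_k .
\]
By the triangle inequality,
\[
2\,\dtv(L_N,K_{N,b_N})
=\sum_k\pi_k\left|\frac{Y_k}Y-1\right|
\le\sum_k\pi_k\left|\frac{Y_k}Y-Y_k\right|+\sum_k\pi_k|Y_k-1| .
\]
The first sum on the right equals $|Y-1|$, which is at most the second sum.
Taking expectations and using Lemma~\ref{lem:Y}, we conclude that
\[
\E\,\dtv(L_N,K_{N,b_N})
\le\sum_k\pi_k\,\E|Y_k-1|
\le3\sqrt\delta\,\sum_k\pi_k\sqrt{1+k^2/N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:clt}]
By Lemma~\ref{lem:b} we have $b_N\to\beta$, so Lemma~\ref{lem:cw} applies.
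Since $\sqrt{1+x^2}\le\cosh x$, formula \eqref{eq:mgf} with $t=\pm1$ shows that
the integral in Theorem~\ref{theo:tv} stays bounded. As $d_L\le\dtv$, it
follows that
\[
\E\,d_L(L_N,\mathfrak N_{0,1/(1-\beta)})
\le O\bigl((Np)^{-1/2}\bigr)+d_L(K_{N,b_N},\mathfrak N_{0,1/(1-\beta)})
\longrightarrow0 .
\]
Markov's inequality finishes the proof.
\end{proof}

\begin{remark}
The factorization \eqref{eq:factor} also explains the condition
$p^3N^2\to\infty$ in \cite{KLS19}, where the theorem is derived from
concentration of the partition function itself. If $p\to0$ and $Np\to\infty$,
then $a\sim p\gamma=o(\gamma)$, and
\[
\V(\log D)
=N^2p(1-p)\bigl(\log\cosh(\gamma-a)-\log\cosh a\bigr)^2
\sim\frac{\beta^4}{64\,p^3N^2}.
\]
Thus the condition says exactly that this variance tends to zero. The factor
$D$ is present in $Z_N(\beta)$, but it has no influence on $\mu_\beta$.
\end{remark}

\end{document}
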